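\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\G}{\Gamma}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{center}
\Large{\textbf{On the valences of edge-transitive bicirculants}}
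\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule

\begin{abstract}
A \emph{bicirculant} is a graph with an automorphism having exactly two orbits, both of the same length. Jajcay, Miklavi\v c, \v Sparl and Vasiljevi\'c asked for which $d>6$ there is an edge-transitive bicirculant of valence $d$ in which one of the two orbits induces a cycle. We prove that there is no such $d$, and we solve the corresponding problem when the orbits induce regular graphs of an arbitrary valence $s<d$. A connected edge-transitive bicirculant with these valences exists if and only if $d=2s$ or $d-2s$ divides $s$. In particular, $3s/2\le d\le 3s$ whenever $s>0$. When this condition holds and $s>0$, there are infinitely many examples if and only if both $s$ and $d$ are even.
\end{abstract}

\hrule

\section{Introduction}
\label{sec:intro}

A graph is a \emph{bicirculant} if it has an automorphism $\rho$ with exactly two orbits, both of length $n$. The class contains the circulants of even order and the Cayley graphs of dihedral groups. Its arc-transitive members are known for valences up to $5$ (see \cite{AHK,KKMW} and the references there). For arbitrary valence, Devillers, Giudici and Jin \cite{DGJ} described the arc-transitive bicirculants as normal multicovers of an explicit list of graphs, and Jin \cite{Jin} treated the $2$-arc-transitive ones.

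Much of the work on small valences concerns bicirculants in which an orbit of $\rho$ induces a cycle. For valences $3$, $4$ and $5$ these are the generalized Petersen, Rose window and Taba\v cjn graphs, whose edge-transitive members were determined in \cite{FGW}, \cite{KKM} and \cite{AHKOS}. There are finitely many for valences $3$ and $5$ and infinitely many for valence $4$. Jajcay, Miklavi\v c, \v Sparl and Vasiljevi\'c \cite{JMSV} studied valence $6$, where the graphs are called Nest graphs. They found infinitely many edge-transitive ones, classified those of girth $3$, and asked the following.

\begin{question}[\cite{JMSV}]
\label{que:main}
Let $d>6$. Can an orbit of $\rho$ induce a cycle in an edge-transitive bicirculant of valence $d$? If so, does this happen for infinitely many graphs of that valence?
\end{question}

The classification of edge-transitive Nest graphs has since been completed by Kov\'acs \cite{Kov1,Kov2}. For $d>6$, a computer search in \cite{JMSV} found no examples of order at most $100$ with $d\le 10$, and Kov\'acs and Ruff \cite{KR} proved that there are none with $n$ odd. To our knowledge the question has remained open for even $n$, for every $d>6$.

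We show that the answer is negative for all $d>6$ (Corollary~\ref{cor:cycle}). The classifications for valences $3$ to $6$ therefore account for all edge-transitive bicirculants with spokes in which an orbit induces a cycle. It turns out that only the valence of the induced subgraphs matters, which leads to a more general problem.

\begin{problem}
\label{pro:main}
Determine the pairs $(s,d)$ for which there is a connected edge-transitive bicirculant of valence $d$ whose two orbits induce graphs of valence $s$. Determine the pairs for which there are infinitely many.
\end{problem}

Both parts are solved in Theorem~\ref{the:main}. Examples exist precisely when $d=2s$ or $d-2s$ divides $s$, and for $s>0$ there are then infinitely many precisely when $s$ and $d$ are even. For $s=2$ this gives the valences $3,4,5,6$, with infinite families for $4$ and $6$ only. We determine the parameters, and do not classify the graphs having them.

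The divisibility condition comes from a statement about permutation groups, Theorem~\ref{the:group}, which is proved in Section~\ref{sec:proof}. Like \cite{DGJ,Kov1,KR}, the proof examines minimal blocks and uses M\"uller's classification \cite{Mul} of primitive groups containing an element with two cycles. It thus depends on the classification of finite simple groups. The division of blocks into two kinds comes from \cite{DGJ,KR}. Adjoining a central involution and forming blocks of points with equal stabilizers are devices used in \cite{KR}. The main difference is that our induction is carried out on a numerical invariant of pairs of points, which survives the passage both to blocks and to quotients. The finiteness statement is proved in Section~\ref{sec:finite} by an independent argument with harmonic functions.

\section{Notation and definitions}
\label{sec:prelim}

Graphs are simple and, except in Section~\ref{sec:finite}, finite. A bicirculant $\G$ always comes with a chosen automorphism $\rho$, whose orbits are denoted by $U$ and $V$. An edge joining $U$ to $V$ is a \emph{spoke}, and the other edges are \emph{inner}. We say that $\G$ is of \emph{type} $(s,d)$ if every vertex has $d$ neighbors, $s$ of which lie in its own orbit. Suppose that $\G$ is connected and edge-transitive. Then it is either vertex-transitive, or $U$ and $V$ are the orbits of $\Aut(\G)$ and all edges are spokes. In both cases $\G$ has a type $(s,d)$, with $0\le s<d$.

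Permutations act on the right. An \emph{orbital} of a transitive group $G$ on $\Omega$ is an orbit on $\Omega\times\Omega$. Singletons and $\Omega$ itself count as blocks, a block is \emph{proper} if it is not $\Omega$, and the images of a block form its \emph{system}. For $X\le G$ and $B\subseteq\Omega$ we write $X_B$ and $X_{(B)}$ for the setwise and pointwise stabilizers, and $X^B$ for the group induced by $X_B$ on $B$. We use two classification results.

\begin{theorem}[{M\"uller \cite[Theorem 3.3]{Mul}; see also \cite{DGJ,Kov1}}]
\label{the:muller}
Let $P$ be a primitive group of degree $v\ge4$ containing an element with exactly two cycles, both of length $v/2$. Then one of the following holds.
\begin{itemize}\itemsep=0pt
\item[(i)] $P$ is $A_4$ or $S_4$ with $v=4$, or $\AGL(3,2)$ with $v=8$, or an affine group with $v=16$.
\item[(ii)] $P$ is $A_5$ or $S_5$ acting on the ten $2$-subsets of a $5$-set.
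\item[(iii)] $P$ is almost simple, and its socle is one of the following groups in its natural $2$-transitive action: $A_v$, $M_{12}$, $M_{22}$, $M_{24}$, or $\PSL(m,q)$ with $q$ odd and $m$ even.
\end{itemize}
\end{theorem}

The next statement is read off from the list of primitive groups with a regular cyclic subgroup, due to Jones \cite{Jon} and Li \cite[Corollary 1.2]{Li}.

\begin{theorem}
\label{the:cyclic}
A primitive group of degree $h$ with a regular cyclic subgroup is contained in $\AGL(1,h)$ with $h$ prime, or is $S_4$ with $h=4$, or is almost simple with a $2$-transitive socle.
\end{theorem}

We also need a case of Ma's lemma \cite{Ma}, a standard tool in the character method for difference sets \cite{Tur}. We include the short proof.

\begin{lemma}
\label{le:ma}
Let $L$ be a cyclic group of order $h$, let $Y\in\ZZ[L]$, and let $\delta$ be a power of a prime $p$. Suppose that $\chi(Y)/\delta$ is an algebraic integer for every character $\chi$ of $L$. If $p\nmid h$, then $Y\equiv0\pmod\delta$. If $g\in L$ has order $p$, then $(1-g)Y\equiv0\pmod\delta$.
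\end{lemma}

\begin{proof}
The first claim follows by Fourier inversion. For the second write $L=L_p\times L'$, where $L_p$ is the Sylow $p$-subgroup. Then $h$ times the coefficient of $b$ in $(1-g)Y$ equals
\[
\sum_{\chi'}\sum_{\chi}(1-\chi(g))\,(\chi\chi')(Yb^{-1}),
\]
where $\chi'$ runs over the characters of $L'$ and $\chi$ over the faithful characters of $L_p$. Fix $\chi'$, and let $\zeta$ be a primitive $|L'|$-th root of unity. For one faithful $\chi$ we can write $(\chi\chi')(Yb^{-1})=\delta\sum_{c\in L_p}\beta_c\chi(c)$ with $\beta_c\in\ZZ[\zeta]$. By Galois conjugation over $\mathbb{Q}(\zeta)$, the same formula holds for all faithful $\chi$. The inner sum is thus $\delta\sum_c\beta_c\sum_\chi(\chi(c)-\chi(cg))$. Here $\chi$ may run over all characters of $L_p$, as the others are trivial on $g$. So the inner sum is divisible by $\delta|L_p|$, and the claim follows.
\end{proof}

\section{The admissible types}
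\label{sec:types}

Call a pair of integers $(s,d)$ with $0\le s<d$ \emph{admissible} if $d=2s$ or $d-2s$ divides $s$. Equivalently, it has one of the forms
\begin{equation}
\label{eq:types}
(c,2c),\qquad (jc,(2j+1)c)\ \text{ with } j\ge0,\qquad ((j+1)c,(2j+1)c)\ \text{ with } j\ge1,
\end{equation}
where $c\ge1$. Each of these is realized by a familiar graph.

\begin{construction}
\label{con:basic}
Let $c\ge1$ and $m=(2j+2)c$.
\begin{itemize}\itemsep=0pt
\item Take $K_{2c,2c}$ with parts $\ZZ_{2c}\times\{0\}$ and $\ZZ_{2c}\times\{1\}$ in $\ZZ_{2c}\times\ZZ_2$, and let $\rho$ add $(1,1)$.
\item For $j\ge0$, take the complete multipartite graph on $\ZZ_m$ whose parts are the residue classes modulo $2j+2$, and let $\rho$ add $2$.
\item For $j\ge1$, take the bipartite double of the previous graph, on $\ZZ_m\times\ZZ_2$, and let $\rho$ add $(1,1)$.
\end{itemize}
\end{construction}

\begin{lemma}
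\label{le:exist}
Every admissible pair $(s,d)$ is the type of a connected arc-transitive bicirculant. There are infinitely many of these if $s$ and $d$ are both even, or if $s=0$ and $d\ge2$.
\end{lemma}

\begin{proof}
The graphs of Construction~\ref{con:basic} are connected and arc-transitive. The orbits of $\rho$ are given by the parity of the sum of the coordinates, so the types are those in (\ref{eq:types}), in the same order.

Suppose that $s$ and $d$ are even, so that $c$ is even in (\ref{eq:types}). Let $\G_0$ be the corresponding graph with $c$ replaced by $1$. For a prime $p\equiv1\pmod c$ not dividing the order of $\G_0$, let $\Sigma$ be the Cayley graph of $\ZZ_p$ with respect to the subgroup of order $c$ of $\ZZ_p^*$. It is connected, arc-transitive and not bipartite, so the direct product $\G_0\times\Sigma$ is connected and arc-transitive. The automorphism $(u,i)\mapsto(u^\rho,i+1)$ makes it a bicirculant of type $(s,d)$.

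If $s=0$ and $d\ge2$, take a prime $p\equiv1\pmod d$ and join $u_i$ to $v_{i'}$, for $i,i'\in\ZZ_p$, whenever $i'-i$ lies in the subgroup of order $d$ of $\ZZ_p^*$. In both cases there are infinitely many choices of $p$.
\end{proof}

Our main result is that Lemma~\ref{le:exist} is best possible in both respects.

\begin{theorem}
\label{the:main}
Let $0\le s<d$.
\begin{itemize}\itemsep=0pt
\item[(i)] A connected edge-transitive bicirculant of type $(s,d)$ exists if and only if $d=2s$ or $d-2s$ divides $s$.
\item[(ii)] When this condition holds, there are infinitely many such graphs if and only if $s$ and $d$ are both even, or $s=0$ and $d\ge2$.
\end{itemize}
\end{theorem}

By (\ref{eq:types}), an admissible pair with $s>0$ satisfies $3s/2\le d\le3s$, and both bounds can be attained. A bicirculant with spokes in which an orbit induces a cycle is connected, so taking $s=2$ answers Question~\ref{que:main}.

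\begin{corollary}
\label{cor:cycle}
There is no edge-transitive bicirculant of valence $d>6$ in which one of the two orbits induces a cycle.
\end{corollary}

Part (i) of Theorem~\ref{the:main} will be deduced from the following result. Put
\[
\Lambda=\{0\}\cup\{1/k : k\text{ an odd integer, positive or negative}\},
\]
and note that $\Lambda$ is closed under multiplication.

\begin{theorem}
\label{the:group}
Let $G$ be a transitive group on a finite set $\Omega$, and let $C\le G$ be a semiregular cyclic subgroup with two orbits $U$ and $V$. Let $f$ be the function equal to $1$ on $U$ and to $-1$ on $V$. Then for all $x,y\in\Omega$,
\[
\varphi(x,y):=\frac1{|G|}\sum_{g\in G}f(x^g)f(y^g)\in\Lambda .
\]
\end{theorem}

\section{Orbitals of groups with a cyclic two-orbit subgroup}
\label{sec:proof}

In this section we prove Theorem~\ref{the:group}. We call $(G,\Omega,C)$ as in that theorem a \emph{triple}, and $\varphi$ its \emph{function}. We write $C=\la\rho\ra$ and $n=|C|$. The function $\varphi$ is symmetric and $G$-invariant, its rows sum to $0$, and $\varphi(x,x)=1$. It depends only on $f$ and the orbitals of $G$, since $\varphi(x,y)$ is the mean of $f(u)f(v)$ over the orbital of $(x,y)$. Let $W\le\RR^\Omega$ be the $G$-module generated by $f$.

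\begin{lemma}
\label{le:module}
The matrix $\varphi$ is a nonzero multiple of the orthogonal projection onto $W$, and every $G_x$-invariant element of $W$ is a multiple of $\varphi(x,\cdot)$. If the orbital of $(x,y)$ has valence $r$, then $f$ is an eigenvector of its adjacency matrix with eigenvalue $r\varphi(x,y)$.
\end{lemma}

\begin{proof}
A matrix $M$ commuting with $G$ preserves the space of $C$-invariant functions with sum $0$, which is $\RR f$. So $M$ acts on $W$ as a scalar. For an adjacency matrix this scalar is $f^TMf/|\Omega|=r\varphi(x,y)$. If $w\in W$ is $G_x$-invariant, then $w$ is the row $x$ of a matrix commuting with $G$, all of whose rows lie in $W$. This matrix annihilates $W^\perp$, so it is a multiple of the projection onto $W$. This applies in particular to $w=\varphi(x,\cdot)\neq0$.
\end{proof}

A block is \emph{pure} if it lies in $U$ or in $V$, and \emph{mixed} otherwise. The images of a mixed block under $C$ cover $\Omega$, so the blocks of a system are all pure or all mixed. The relation $\varphi(u,v)=1$ says that $f(u^g)=f(v^g)$ for all $g\in G$, so its classes form a pure system. The triple is \emph{reduced} if every pure block is a singleton.

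\begin{lemma}
\label{le:blocks}
Let $B$ be a block.
\begin{itemize}\itemsep=0pt
\item[(i)] If $B$ is pure, then the action on its system gives a triple whose function $\bar\varphi$ satisfies $\bar\varphi(\bar x,\bar y)=\varphi(x,y)$.
\item[(ii)] If $B$ is mixed, then $C$ is transitive on its system with kernel $C_B$, and $(G^B,B,C_B)$ is a triple whose function is the restriction of $\varphi$. For every $x\in\Omega$, the restriction of $\varphi(x,\cdot)$ to $B$ lies in the module $W_B$ of this triple.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $f$ is constant on blocks, and $C$ has two orbits of equal length on the system. Being cyclic, $C$ induces a semiregular group there. In (ii), the orbits of $C_B$ on $B$ are $B\cap U$ and $B\cap V$. We have $G=G_BC$, and $f(u^{gc})=f(u^g)$ for $c\in C$. Hence the mean defining $\varphi$ may be taken over $G_B$, which gives both claims.
\end{proof}

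Blocks of $G^B$ are blocks of $G$, so the triple in (ii) is reduced if the original one is. We also note that if $C\le G_1\le G$, where $G_1$ is transitive with function $\varphi_1$ and has left cosets $g_1G_1,\dots,g_kG_1$, then
\begin{equation}
\label{eq:cosets}
\varphi(x,y)=\frac1k\sum_{i=1}^k\varphi_1(x^{g_i},y^{g_i}).
\end{equation}

We now consider three kinds of minimal blocks, each in its own subsection.

\subsection{The case of a primitive kernel}

\begin{lemma}
\label{le:primitive}
Let $(P,B,Z)$ be a triple with $P$ primitive and $v=|B|\ge4$.
\begin{itemize}\itemsep=0pt
\item[(i)] $P$ is $2$-transitive, or has rank $3$ with distinct nontrivial subdegrees.
\item[(ii)] The function of the triple has values in $\Lambda$.
\item[(iii)] A normal subgroup of $P$ containing $Z$ is primitive, unless $v=4$ and it is the Klein four-group.
\item[(iv)] Suppose that a cyclic group $Z'\ge Z$ acts on $P$ by automorphisms, extending the conjugation action of $Z$. Then for $\gamma\in Z'$ and $x\in B$, the group $(P_x)^\gamma$ is transitive on $B$ or fixes a point.
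\end{itemize}
\end{lemma}

\begin{proof}
We use Theorem~\ref{the:muller}. If $P$ is $2$-transitive, then $\varphi=-1/(v-1)$ off the diagonal, so (ii) holds.

\medskip\noindent
Case 1: $P$ is affine of degree $16$.\\
Let $B=Y=\mathbb{F}_2^4$, and let $c\colon u\mapsto ug+b$ generate $Z$. The linear map $g$ is unipotent, and $c^4$ is the translation by $e_1=b(g+1)^3\ne0$. So $g$ is a single Jordan block, and $Y_i=\ker(g+1)^i$ has dimension $i$. The orbits of $g$ on the nonzero vectors are $\{e_1\}$, $Y_2\setminus Y_1$, $Y_3\setminus Y_2$, and two orbits of length $4$ outside $Y_3$. Their sums are $e_1,e_1,0,e_1,e_1$, respectively. As $P_0$ is irreducible, each of its orbits on nonzero vectors spans $Y$ and has sum $0$. Hence there are at most two such orbits. If there are two, then their lengths are $5$ and $10$ or $6$ and $9$, and an orbit of length $5$ consists of $e_1$ and four vectors outside $Y_3$. This proves (i). The same description applies to the orbits on characters of $Y$.

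For (ii) assume that $P$ has rank $3$, and let $\theta$ be the eigenvalue of $f$ for the orbital of valence $r\in\{5,6\}$. It is an integer, and the other nontrivial orbital has eigenvalue $-1-\theta$. The first orbital is a connected strongly regular graph with $r(r-1-\lambda)=(15-r)\mu$. So its parameters are $(16,6,2,2)$ or $(16,5,0,2)$, since $(16,5,2,1)$ would make $\theta$ irrational. In the first case $\theta=\pm2$, and the off-diagonal values of $\varphi$ lie in $\{\pm1/3,1/9\}$. In the second case $\theta\in\{1,-3\}$, and $\theta=1$ gives the values $\pm1/5$.

Suppose that $\theta=-3$. This eigenspace has dimension $5$, so it is spanned by an orbit of five characters. One of them has kernel $Y_3$, and the other four are nontrivial on $e_1$. As $f$ is invariant under $c^4$, it is a multiple of the first. Then $c$ preserves $Y_3=\mathrm{Im}(g+1)$, so $b\in\mathrm{Im}(g+1)$ and $c$ has a fixed point, a contradiction.

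A normal subgroup as in (iii) contains the translations. Its linear part is completely reducible by Clifford's theorem and contains the single Jordan block $g$. It is therefore irreducible, proving (iii).

For (iv), note that $Z'$ acts linearly on the translation group $Y$. Since $\GL(4,2)$ has no element of order $8$, the map $g$ is not a square. So $Z'=Z\times Z''$ with $|Z''|$ odd. The centralizer of $g$ in $\GL(4,2)$ is a $2$-group, so $Z''$ centralizes $Y$, and hence also $P/Y\le\GL(Y)$. The automorphisms of $P$ that are trivial on both $Y$ and $P/Y$ form a $2$-group. Thus $Z''$ centralizes $P$, and $\gamma$ acts as an inner automorphism.

\medskip\noindent
Case 2: $P$ is any other group.\\
Parts (i) and (iii) are immediate from the list. For (ii), only the action of $A_5$ or $S_5$ on ten points remains. The Petersen graph has nontrivial eigenvalues $1$ and $-2$, and the eigenvalue of $f$ has the parity of the valence. It is therefore $1$, and the off-diagonal values of $\varphi$ are $\pm1/3$.

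We prove (iv). Put $Q=(P_x)^\gamma$, a maximal subgroup of index $v$. Suppose first that $v-1$ is prime, so that $P$ is $2$-transitive. If $Q$ has an orbit of length $k<v$, then the $v$ images of this orbit form a $2$-design. Hence $v-1$ divides $k(k-1)$, so $k\in\{1,v-1\}$ and $Q$ fixes a point. This covers the degrees $4,6,8,12$ and $24$.

Otherwise $P$ has a simple primitive socle $T$. If $\gamma$ acts on $T$ as a permutation of $B$ does, then $Q$ normalizes a point stabilizer of $T$, and so fixes a point. This is the case for every automorphism of $T$ unless $T=\PSL(m,q)$ with $m\ge4$. In that case $\gamma$ might act as a correlation $\delta$ of the projective space, commuting with $Z$. We exclude this by a classical count of absolute points (compare \cite{HNST}).

Let $p$ be the characteristic and $k$ the size of a hyperplane, so that $v\equiv k\equiv1\pmod p$ and $k<v/2$. Let $M$ be the $(0,1)$-matrix with $M_{uw}=1$ if and only if $u\in w^\delta$. Then $M^TM=q^{m-2}I+\lambda J$ for an integer $\lambda$, where $J$ is the all-one matrix. Also $M^T=\Pi M$, where $\Pi$ is a permutation matrix given by the collineation $\delta^2$. So $M^2\equiv\lambda J\pmod p$. Modulo $p$, the matrix $M$ is thus nilpotent on the vectors with sum $0$, and $\mathrm{tr}\,M\equiv k\equiv1$. The points $u$ with $u\in u^\delta$ form a $Z$-invariant set, so $\mathrm{tr}\,M\in\{0,v/2,v\}$. The congruence forces $\mathrm{tr}\,M=v$. The same argument applies to $c\delta$ for every $c\in Z$. Hence the hyperplane $u^\delta$ contains the whole $Z$-orbit of $u$, contradicting $k<v/2$.
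\end{proof}

\begin{lemma}
\label{le:factor}
Let $B$ be a mixed block with $|B|\ge4$, let $N$ be the kernel of $G$ on its system, and suppose that $N^B$ is primitive. Let $x\in B$ and $y\in B'$, where $B'$ is in the same system, and suppose that $\varphi(x,y)\ne0$. Then there is $x'\in B'$ with $N_{x'}=N_x$ and
\[
\varphi(x,y)=\varphi(x,x')\,\varphi(x',y).
\]
Moreover, $\{u\in\Omega:N_u=N_x\}$ is a block meeting $B$ only in $x$.
\end{lemma}

\begin{proof}
The restriction $w$ of $\varphi(x,\cdot)$ to $B'$ lies in $W_{B'}$, so it has sum $0$. It is nonzero and $N_x$-invariant, so $N_x$ is intransitive on $B'$. The normal subgroup $N_{(B)}$ of $N$ is then intransitive on $B'$, and hence trivial on $B'$. Comparing orders gives $N_{(B)}=N_{(B')}$.

Choose $\gamma\in C$ with $B^\gamma=B'$. The cyclic group $\la\gamma,C_B\ra$ normalizes $N_{(B')}$, so it acts on $N^{B'}$. As $N_x$ is the conjugate of $N_{x^\gamma}$ by $\gamma^{-1}$, Lemma~\ref{le:primitive}(iv) gives $x'\in B'$ with $N_x=N_{x'}$.

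By Lemma~\ref{le:primitive}(i), the group $G^{B'}$ cannot interchange two orbitals of its normal subgroup $N^{B'}$. So the two groups have the same function, and by Lemma~\ref{le:module} the same module $W_{B'}$. That lemma, applied to $N^{B'}$, shows that $w$ is a multiple of $\varphi(x',\cdot)$ on $B'$. Evaluation at $x'$ shows that the factor is $\varphi(x,x')$. The last claim holds because $N$ is normal in $G$ and the primitive group $N^B$ is not regular.
\end{proof}

\subsection{The case of a central involution}

A mixed block of size $2$ gives an involution that commutes with $G$ and interchanges $U$ and $V$. In this situation we need more than the conclusion of Theorem~\ref{the:group}, because the result will be used again in the next subsection.

\begin{proposition}
\label{pro:central}
Let $(G,\Omega,C)$ be a triple, and let $t$ be a central involution of $G$ interchanging $U$ and $V$. Suppose that $\varphi(x,y)\ne0$ for some $x,y$ that lie in no common proper $t$-invariant block. Let $e$ be the number of classes of the equivalence relation $|\varphi|=1$. Then $e$ divides $n$, and either $e=1$, or all of the following hold: $e\ge4$ is even, $G$ is $2$-transitive on the classes, and $|\varphi|=1/(e-1)$ on pairs of points from different classes.
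\end{proposition}

\begin{proof}
We use induction on $n$. By Lemma~\ref{le:blocks}(i) we may assume that the triple is reduced. Since $\varphi(u,v^t)=-\varphi(u,v)$, the classes are then the orbits of $t$, and $e=n$. Assume that $n\ge2$. The hypothesis will be used in the following form.
\begin{itemize}
\item[$(*)$] A $G$-invariant equivalence relation that relates $x$ to both $x^t$ and $y$ has only one class.
\end{itemize}

The abelian group $A=C\times\la t\ra$ is regular on $\Omega$. Let $D$ be minimal among the $t$-invariant blocks that properly contain $\{x,x^t\}$. Put $L=C_D$ and $h=|L|\ge2$, and let $N$ be the kernel of $G$ on the system of $D$. Then $L\times\la t\ra\le N$. The group $G_D$ is primitive on the set $\bar D$ of the $h$ orbits of $t$ in $D$, and $L$ is regular on $\bar D$. Let $\bar N$ be the group induced by $N$ on $\bar D$. By Theorem~\ref{the:cyclic}, either $\bar N$ is $2$-transitive, or $h$ is an odd prime and $\bar N\le\AGL(1,h)$.

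Let $\oo(D)$ be the space of real functions $w$ on $D$ with $w(u^t)=-w(u)$. The formula $(\pi(g)w)(u)=w(u^g)$ defines a representation $\pi$ of $G_D$ on $\oo(D)$ with kernel $G_{(D)}$. Using the values on $D\cap U$ as coordinates, $\pi$ consists of signed permutation matrices, and $L$ acts by cyclic shifts. We identify the matrices commuting with $\pi(L)$ with the elements of $\RR[L]$, so that their eigenvalues are the character values. Let $\CC\subseteq\RR[L]$ be the algebra of matrices commuting with $\pi(N)$.

\medskip\noindent
Step 1: $\CC$ contains a nonscalar matrix.\\
Suppose not. Choose $\gamma\in C$ with $y\in D'=D^\gamma$, and let $\Delta$ be the $N$-orbit of $(x,y)$. Define $M$ on $\oo(D)$ by
\[
(Mw)(u)=\sum_{(u,v)\in\Delta}w(v^{\gamma^{-1}}).
\]
Since $\varphi$ is constant and nonzero on $\Delta$, the set $\Delta$ never contains both $(u,v)$ and $(u,v^t)$. So each row of $M$ has $r=|y^{N_x}|$ nonzero entries, all equal to $\pm1$. A direct calculation gives
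\begin{equation}
\label{eq:intertwine}
\pi(\nu)M=M\pi(\gamma\nu\gamma^{-1})\qquad\text{for all }\nu\in N.
\end{equation}
Hence $M\in\ZZ[L]$, and $MM^T$ and $M^n$ lie in $\CC$. If $\theta$ is the row sum of $M$, it follows that $MM^T=rI$, $\theta^2=r$ and $M^n=\theta^nI$. Every eigenvalue of $M$ is thus $\theta$ times a root of unity, and Lemma~\ref{le:ma} applies to each prime power dividing $\theta$. For $1\ne g\in L$ the matrix $(1-g)M$ is nonzero, because $M$ is invertible, and its entries have absolute value at most $2$. Therefore $|\theta|\le2$, that is, $r\in\{1,4\}$.

If $r=1$, then $N_x=N_y$, so $N$ is semiregular by $(*)$. Then $N=L\times\la t\ra$ and $\CC=\RR[L]$, a contradiction.

Let $r=4$. By Lemma~\ref{le:ma}, $h$ is even and $(1-g)M\equiv0\pmod2$ for the involution $g\in L$. So two different rows of $M$ have the same support. As $\bar N$ is $2$-transitive, all rows have the same support. Hence $h=4$ and $\bar N=S_4$. Moreover $M=\pm(J-2a)$ for some $a\in L$, and so $M^4=16I$. By (\ref{eq:intertwine}) we have $N_{(D)}=N_{(D')}$, so $N$ is faithful on $D$ by $(*)$. The kernel of $N$ on $\bar D$ is then a $2$-group, and $N/O_2(N)\cong S_3$. The generator $\rho^{n/4}$ of $L$ induces an automorphism of order $2$ on this quotient, and such an automorphism is not a square in $\Aut(S_3)\cong S_3$. So $n/4$ is odd, and we could have chosen $\gamma$ of odd order. With this choice, (\ref{eq:intertwine}) and $M^4=16I$ show that $\gamma^4$, and hence $\gamma$, centralizes $N$. Then $M\in\CC$ is scalar, contradicting $r=4$.

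\medskip\noindent
Step 2: the kernel of $N^D$ on $\bar D$ is $\la t\ra$, and $\bar N$ is $2$-transitive.\\
This kernel is normal in $G^D$ and acts by diagonal matrices. The partition of $\bar D$ according to its diagonal characters is therefore $G_D$-invariant. If the kernel is larger than $\la t\ra$, then by primitivity these characters are pairwise distinct. Every element of $\CC$ is then diagonal, and hence scalar, contrary to Step~1. Now if $h$ is an odd prime and $\bar N\le\AGL(1,h)$, then $L$ is the only Sylow $h$-subgroup of $N^D$, and so it is normal in $G^D$. Its orbits are pure blocks of size $h$, which is impossible.

\medskip\noindent
Step 3: the conclusion holds if $h\ge3$.\\
By $2$-transitivity, the off-diagonal entries of an element of $\CC$ all have the same absolute value. So $\CC$ is spanned by $I$ and a matrix $S$ with zero diagonal and entries $\pm1$ elsewhere, and $S^T=\pm S$. Let $\theta$ be the row sum of $S$. If $S^T=-S$, then $S^2=-(h-1)I$, which is incompatible with the real eigenvalue $\theta$. So $S$ is symmetric, and $S^2=(h-1)I+\beta S$ for an integer $\beta$. Its eigenvalues are the integers $\theta$ and $\theta'=\beta-\theta$, with $\theta\theta'=-(h-1)$. Thus $|\theta-\theta'|\ge3$, and $\theta-\theta'$ is divisible by a prime power $\delta\ge3$.

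By Lemma~\ref{le:ma}, there is $1\ne g\in L$ with $(1-g)(S-\theta'I)\equiv0\pmod\delta$. So two different rows of $S$ agree in all $h-2$ positions where both are nonzero, whence $|\beta|=h-2$. Replacing $S$ by $-S$ if necessary, its eigenvalues are $h-1$ and $-1$, with multiplicities $1$ and $h-1$. Hence $S+I=\varepsilon\varepsilon^T$ for some $\varepsilon\in\oo(D)$ with values $\pm1$.

Orthogonal projections onto $N$-submodules lie in $\CC$, so $\RR\varepsilon$ is the only $N$-submodule of $\oo(D)$ of dimension $1$. It is therefore $G_D$-invariant. Consequently $B=\{u\in D:\varepsilon(u)=\varepsilon(x)\}$ is a block of size $h$, with $D=B\cup B^t$, and $G^B$ is $2$-transitive. As $B$ is mixed, $h$ is even, and so $h\ge4$.

Let $K$ be the kernel of $G$ on the system of $B$. It contains $A_B$, which is cyclic and regular on $B$, so $K^B$ is primitive by Lemma~\ref{le:primitive}(iii). Lemma~\ref{le:factor} provides a point $x'$, in the same block of this system as $y$, with $K_{x'}=K_x$ and $\varphi(x,x')\ne0$. Let $F$ be the smallest $t$-invariant block containing $x$ and $x'$. It is contained in $\{u:K_u=K_x\}$, so $F\cap D=\{x,x^t\}$. The subgroups $C_F$ and $L$ of the cyclic group $C$ thus meet trivially, and $|C_F|$ is odd. By the induction hypothesis, applied to the reduced triple on $F$, we get $|C_F|=1$. So $x'\in\{x,x^t\}$ and $y\in D$, whence $D=\Omega$. Since $\varphi=-1/(h-1)$ on pairs of distinct points of $B$, the conclusion follows.

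\medskip\noindent
Step 4: $h\ne2$.\\
Suppose that $L=\la z\ra$ has order $2$. By Step~2, $N^D=\la z,t\ra$, so $N$ is elementary abelian. Since the orbits of $L$ are not blocks, $G^D$ is dihedral of order $8$ and interchanges $z$ and $zt$ by conjugation.

For each block $D'$ in the system, $\oo(D')$ affords two characters $\chi^+_{D'}$ and $\chi^-_{D'}$ of $N$, with $\chi^\pm_{D'}(z)=\pm1$. Let $\Sigma^\pm$ be the set of those $D'$ for which $\oo(D')$ affords $\chi^\pm_D$. Since $C$ centralizes $z$, the set $\Sigma^\pm$ is the orbit of $D$ under the stabilizer of $\chi^\pm_D$ in $C$. An element of $G_D$ interchanges $\chi_D^+$ and $\chi_D^-$, so $|\Sigma^+|=|\Sigma^-|$. As $C$ induces a regular cyclic group on the system, $\Sigma^+=\Sigma^-$. If $y\in D'$, then $\varphi$ defines a nonzero $N$-homomorphism $\oo(D')\to\oo(D)$. So these modules share one character, and therefore both. Thus $N_x=N_y$, and $(*)$ shows that $N=\la z,t\ra$.

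The centralizer $G_1$ of $N$ has index $2$ in $G$ and contains $A$. Let $\varphi_1$ be its function, choose $g\in G\setminus G_1$, and put $\varphi_2(u,v)=\varphi_1(u^g,v^g)$. Then
\[
\varphi=\tfrac12(\varphi_1+\varphi_2),\qquad \varphi_1(u,v^z)=\varphi_1(u,v),\qquad \varphi_2(u,v^z)=-\varphi_2(u,v).
\]
Replacing $(x,y)$ by $(x^g,y^g)$ if necessary, we may assume that $\varphi_1(x,y)\ne0$. The $G_1$-invariant partitions of the set of $N$-orbits are permuted by $G$. They are also $C$-invariant, so each is determined by its class size. Hence they are $G$-invariant. The induction hypothesis therefore applies to the action of $G_1$ on the orbits of $z$. It shows that $\varphi_1$, and with it $\varphi_2$, is nowhere zero, and that $n/2$ is even or $|\varphi_1|=1$ everywhere.

Suppose that $n/2$ is even. The matrix $\varphi_2$ is a multiple of a projection commuting with $A$, so $a\mapsto\varphi_2(x,x^a)$ is the mean of a set of complex characters of $A$. Its values are rational, so it is invariant under $a\mapsto a^k$ for $k$ coprime to $2n$. Taking $k=1+n/2$ gives $\varphi_2(x,x^\rho)=\varphi_2(x,x^{\rho z})=-\varphi_2(x,x^\rho)$, a contradiction.

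Finally, suppose that $|\varphi_1|=1$ everywhere. Then $\varphi_1(u,v)=f(u)f(v)$. So $\varphi(u,v)\ne0$ if and only if $f(u)f(u^g)=f(v)f(v^g)$. This is a $G$-invariant equivalence relation. It relates $x$ to $x^t$ and $y$, but not to $x^z$, contrary to $(*)$.
\end{proof}

\subsection{The case of a Klein four-group}

For the next lemma, let $N=\{1,z_1,z_2,z_3\}$ be a semiregular normal Klein four-subgroup of $G$, with $z_1\in C$ and with mixed orbits. Suppose that $G$ permutes the $z_i$ transitively, and let $G_i$ be the centralizer of $z_i$. Let $\bar\Omega$ be the set of $N$-orbits, and write $\bar u$ for the orbit of $u$.

\begin{lemma}
\label{le:klein}
With this notation, the following hold.
\begin{itemize}\itemsep=0pt
\item[(i)] If a $G_1$-invariant partition of $\bar\Omega$ has at least four classes and $G_1$ permutes them primitively, then the partition is $G$-invariant.
\item[(ii)] If $x,y$ lie in no common proper block of $G$, then there is at most one $i$ such that $\bar x,\bar y$ lie in a common proper block of $G_i$ on $\bar\Omega$.
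\end{itemize}
\end{lemma}

\begin{proof}
Identify $\bar\Omega$ with $\ZZ_m$ so that $\rho$ adds $1$. Let $\EE_1$ be a $G_1$-invariant partition that is not $G$-invariant. It has three distinct images $\EE_1,\EE_2,\EE_3$, which $G$ permutes as it permutes the $z_i$. All three are invariant under $\rho^2$, since $\rho^2$ centralizes $N$. A $\rho$-invariant partition consists of the cosets of a subgroup and is determined by its class size. So $\EE_2$ is not $\rho$-invariant. It follows that $m$ is even and that $\rho$ interchanges $\EE_2$ and $\EE_3$.

If a class of $\EE_2$ consisted of elements of the same parity, then all classes would, and they would be the cosets of a subgroup. Hence each class is the union of an even and an odd coset of some subgroup $L_0\le2\ZZ_m$. On $\ZZ_m/L_0=\ZZ_{2k}$, the three partitions are then the orbit partitions of the involutions
\[
\sigma_1\colon i\mapsto i+k,\qquad \sigma_2\colon i\mapsto i+(-1)^ia,\qquad \sigma_3\colon i\mapsto i-(-1)^ia,
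\]
for some odd $a\ne k$. No two of these agree at any point. So the partition into $L_0$-cosets is the meet of any two of the $\EE_i$, and it is $G$-invariant. The group $G$ acts on $\ZZ_{2k}$ and induces all six permutations of the $\sigma_i$ by conjugation.

If $k$ is even, then $\sigma_1$ commutes with $\sigma_2$, and so $\sigma_2$ commutes with $\sigma_3$. This gives $4a=0$, so $2a=k$ and $a$ has order $4$. If $k$ is odd, then $\sigma_1\sigma_2\sigma_1=\sigma_3$, and so $\sigma_2\sigma_3\sigma_2=\sigma_1$. This gives $3a=k$, so $a$ has order $6$. In both cases the join of the $\EE_i$ is the partition into cosets of $\la a\ra$. Each class of the join is thus a union of two or three classes of $\EE_1$. As the join is $G$-invariant, (i) follows.

For (ii), suppose that $\bar x,\bar y$ lie in one class of a $G_1$-invariant partition $\EE_1$ with more than one class. Then $\EE_1$ is not $G$-invariant, the join above has a single class, and $\EE_1$ has $k\in\{2,3\}$ classes. If $k=3$, the three involutions form the graph $K_{3,3}$ on $\ZZ_6$, so the partition of $\bar\Omega$ by parity is $G$-invariant. If $k=2$, the partition by parity is $\EE_1$, which is not $G$-invariant. Thus $k$, and with it $\EE_1$, is determined by $G$. Consequently, if $\bar x,\bar y$ also lay in a proper block of $G_2$ or $G_3$, they would lie in one class of $\EE_2$ or $\EE_3$. They would then lie in one coset of $L_0$, which gives a proper block of $G$ containing $x$ and $y$. The other choices of indices follow by conjugation.
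\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:group}]
Take a counterexample with $|\Omega|$ minimal, and points $x,y$ with $\varphi(x,y)\notin\Lambda$. By Lemma~\ref{le:blocks}, the triple is reduced and $x,y$ lie in no common proper block. Let $B$ be minimal among the blocks that properly contain $\{x\}$, and let $N$ be the kernel of $G$ on its system. Then $B$ is mixed, $G^B$ is primitive and $C_B\le N$. By Lemma~\ref{le:primitive}(iii) there are three cases.

\medskip\noindent
Case 1: $|B|=2$.\\
Let $t$ interchange the two points of every block in the system. It commutes with $G$ and changes the sign of $f$, so $\la G,t\ra$ has the same function $\varphi$. By Proposition~\ref{pro:central}, $|\varphi(x,y)|$ is $1$ or $1/(e-1)$ with $e$ even, a contradiction.

\medskip\noindent
Case 2: $|B|\ge4$ and $N^B$ is primitive.\\
By Lemma~\ref{le:primitive}(ii), $B\ne\Omega$. Lemma~\ref{le:factor} gives $\varphi(x,y)=\varphi(x,x')\varphi(x',y)$, where each of the pairs $x,x'$ and $x',y$ lies in a proper block. By minimality both factors belong to $\Lambda$, a contradiction.

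\medskip\noindent
Case 3: $|B|=4$ and $N^B$ is the Klein four-group.\\
Now $N$ is elementary abelian. Let $C_B=\la z\ra$. For a block $B'$ in the system, let $X(B')$ be the set of the three nontrivial characters of $N$ that are trivial on $N_{(B')}$. Exactly one of them, say $\chi_{B'}$, is trivial on $z$, and
\begin{equation}
\label{eq:character}
f(u^\nu)=\chi_{B'}(\nu)f(u)\qquad\text{for all }u\in B',\ \nu\in N.
\end{equation}
Put $\chi=\chi_B$. Let $\Omega_0$ be the union of the blocks $B'$ with $\chi\in X(B')$, or equivalently with $\chi_{B'}=\chi$. These blocks form one orbit of the stabilizer $C_\chi$. So the action of $G_\chi$ on $\Omega_0$, with the cyclic subgroup $C_\chi$, is a triple. The orbits of $\ker\chi$ on $\Omega_0$ are pure blocks of size $2$ for this triple. By minimality and Lemma~\ref{le:blocks}(i), its function $\varphi_0$ has values in $\Lambda$.

The group $G^B$ is $A_4$ or $S_4$, so $G_B$ is transitive on $X(B)=\{\chi_1,\chi_2,\chi_3\}$. Choose $g_i\in G_B$ mapping $\chi_i$ to $\chi$, and let $B'$ be the block containing $y$. For $g\in G_B$, equation (\ref{eq:character}) shows that the mean of $f(x^{g\nu})f(y^{g\nu})$ over $\nu\in N$ is $f(x^g)f(y^g)$ if $y^g\in\Omega_0$, and is $0$ otherwise. For $g\in g_i(G_B\cap G_\chi)$, the condition $y^g\in\Omega_0$ means that $\chi_i\in X(B')$. The means defining $\varphi$ and $\varphi_0$ may be taken over $G_B$ and $G_B\cap G_\chi$, respectively, so
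\[
\varphi(x,y)=\frac13\sum_{i\,:\,\chi_i\in X(B')}\varphi_0(x^{g_i},y^{g_i}).
\]
Since $\varphi(x,y)\notin\Lambda$, at least two terms of this sum are nonzero. Hence $X(B)=X(B')$, that is, $N_x=N_y$. As $x,y$ lie in no common proper block, $N$ is semiregular.

We are now in the setting of Lemma~\ref{le:klein}, with $z_1=z$, $G_1=G_\chi$ and $\Omega_0=\Omega$. The function $\varphi_1=\varphi_0$ of $G_1$ has images $\varphi_1,\varphi_2,\varphi_3$, which $G$ permutes as it permutes the $z_i$, and $\varphi=(\varphi_1+\varphi_2+\varphi_3)/3$ by (\ref{eq:cosets}). At least two of the numbers $\varphi_i(x,y)$ are nonzero. By Lemma~\ref{le:klein}(ii), after replacing $(x,y)$ by an image under $G$, we may assume that $\varphi_1(x,y)\ne0$ and that $\bar x,\bar y$ lie in no common proper block of $G_1$.

Apply Proposition~\ref{pro:central} to the action of $G_1$ on the orbits of $z$, with $t$ induced by $z_2$. The relation $|\varphi_1|=1$ gives a partition of $\bar\Omega$ which either has one class, or has at least four classes permuted $2$-transitively by $G_1$. By Lemma~\ref{le:klein}(i) it is $G$-invariant. By the proposition, $|\varphi_1|$ is then $G$-invariant too, and
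\[
|\varphi_1(x,y)|=|\varphi_2(x,y)|=|\varphi_3(x,y)|=1/k
\]
for an odd integer $k$. Therefore $\varphi(x,y)$ is $\pm1/k$ or $\pm1/(3k)$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(i)]
Sufficiency is Lemma~\ref{le:exist}. Let $\G$ be a connected edge-transitive bicirculant of type $(s,d)$. We may assume that $s>0$, so that $G=\Aut(\G)$ is vertex-transitive. For an edge $xy$, the number $\varphi(x,y)$ is the mean of $f(u)f(v)$ over all edges $uv$, which is $(2s-d)/d$. By Theorem~\ref{the:group}, either $d=2s$, or $d=k(2s-d)$ with $k$ odd. In the latter case $s=\frac{k+1}{2}(2s-d)$.
\end{proof}

\section{The types with finitely many graphs}
\label{sec:finite}

The only connected graph of valence $1$ is $K_2$. In view of Lemma~\ref{le:exist}, the following proposition therefore completes the proof of Theorem~\ref{the:main}(ii).

\begin{proposition}
\label{pro:finite}
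If $s>0$ and there are infinitely many connected edge-transitive bicirculants of type $(s,d)$, then $s$ and $d$ are even.
\end{proposition}

\begin{proof}
Let $A$ be an additive abelian group with finite subsets $R=-R$, $R'=-R'$ and $S$, where $0\in S$ and $0\notin R\cup R'$. Let $\G(A;R,R',S)$ be the graph on the vertices $u_a,v_a$, $a\in A$, in which $u_a\sim u_{a+b}$ for $b\in R$, $v_a\sim v_{a+b}$ for $b\in R'$, and $u_a\sim v_{a+b}$ for $b\in S$. It is connected precisely when the three sets generate $A$. By assumption there are connected edge-transitive graphs $\G_i=\G(\ZZ_{n_i};R_i,R_i',S_i)$ of type $(s,d)$ with $n_i\to\infty$.

We first pass to an infinite limit graph. Listing the elements of $R_i$, $R_i'$ and $S_i$ defines an epimorphism $\ZZ^{d+s}\to\ZZ_{n_i}$, with kernel $K_i$ say. After passing to a subsequence, each element of $\ZZ^{d+s}$ lies either in almost all $K_i$ or in only finitely many. The elements of the first kind form a subgroup $K$. As $K$ is finitely generated, $K\le K_i$ for large $i$, and so $A=\ZZ^{d+s}/K$ is infinite. Each finite subset of $A$ maps injectively to $\ZZ_{n_i}$ for large $i$.

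The images of the basis vectors therefore define a connected graph $\G=\G(A;R,R',S)$ with $|R|=|R'|=s$ and $|S|=d-s$. For each fixed radius and all large $i$, the natural map $\G\to\G_i$ takes balls of that radius isomorphically onto balls. So for any two edges of $\G$ there are isomorphisms between arbitrarily large neighborhoods of them, taking one edge to the other. By K\H{o}nig's lemma, $\G$ is edge-transitive.

Call a real function $w$ on the vertices of $\G$ \emph{harmonic} if $\sum_{y\sim x}(w(y)-w(x))=0$ for every $x$. For $a\in A$ put $w_a(x)=w(x+a)-w(x)$. Bounded harmonic functions on $\G$ are constant, by the classical argument for the Choquet--Deny theorem \cite{CD}, which we recall. Let $w$ be such a function, and let $\mu=\sup w_a$. A suitable sequence of translates of $w$ converges pointwise to a bounded harmonic function $w^*$ such that $w^*_a$ attains the maximum $\mu$ at $u_0$ or $v_0$. Then $w_a^*$ is constant, and boundedness of $w^*$ forces $\mu=0$. The same holds for $-w$, so $w$ is constant on each $A$-orbit. Being harmonic, it is constant.

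Let $\HH$ be the space of harmonic functions whose differences along edges are bounded. For $w\in\HH$ each $w_a$ is bounded and harmonic, and hence constant. Thus $A$ lies in the kernel $T$ of the action of $\Aut(\G)$ on $\HH$ modulo the constants. The edge-transitive graph $\G$ has both inner edges and spokes, so the two $A$-orbits cannot be the orbits of a normal subgroup of $\Aut(\G)$. Hence $T$ is transitive. It follows that for $w\in\HH$ the multiset
\begin{equation}
\label{eq:multiset}
\{\,w(y)-w(x):y\sim x\,\}
\end{equation}
does not depend on $x$.

The space $\HH$ contains a nonconstant function. Indeed, take a nonzero homomorphism $\lambda\colon A\to\RR$, let $\kappa$ be its mean on $S$, and put $w(u_a)=\lambda(a)$ and $w(v_a)=\lambda(a)-\kappa$. By edge-transitivity, the ends of every edge are separated by some function in $\HH$.

If $s$ is odd, then $R$ contains an element $a$ of order $2$. For every $w\in\HH$ the constant $w_a$ is then $0$, so no function in $\HH$ separates the adjacent vertices $u_0$ and $u_a$. Thus $s$ is even.

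Finally, a generic linear combination gives $w\in\HH$ for which no member of (\ref{eq:multiset}) is zero. Let $p$ of its members be positive. The differences of $w$ are constant on each of the $2d$ orbits of $A$ on arcs. They are positive on $2p$ of these orbits and negative on the other $2(d-p)$. Reversing arcs interchanges the two kinds, so $d=2p$.
\end{proof}

\end{document}
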